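\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb,amsmath}

\renewcommand{\paragraph}[1]{\vspace*{2mm}\noindent{\bf #1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newenvironment{myproof}{\noindent\emph{Proof. }}{\hfill$\Box$\par\medskip}

\newcommand{\objs}{\mathcal{O}}
\newcommand{\seeds}{\objs^*(Q)}
\newcommand{\ds}{\mathcal{D}}
\newcommand{\etal}{\emph{et al.}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\lf}{left}
\DeclareMathOperator{\rg}{right}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Pairwise Intersections Inside a Query Rectangle:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Pairwise Intersections Inside a Query Rectangle}
\institute{}
\maketitle

\begin{abstract}
We revisit the problem of storing $n$ axis-aligned rectangles in the plane so
that the $k$ pairs that meet inside an axis-aligned query rectangle can be
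listed quickly. De~Berg, Gudmundsson and Mehrabi solved it with $O(n\log n)$
storage and $O((k+1)\log n\log^* n)$ query time. We prove their theorem, with
slightly better bounds, by a short reduction to ordinary rectangle-intersection
searching. A refinement of the reduction gives $O(\log n+k)$ query time with
$O(n\log n)$ storage, which is the later result of Oh and Ahn.
\end{abstract}

\section{Introduction}
Reporting the rectangles of a set $\objs$ that meet a query rectangle $Q$ is a
classical range-searching task, for which efficient solutions have been known
since the 1980s~\cite{c-fs-86}. Here we want to report pairs instead: all
$\{r,s\}\subseteq\objs$ with $r\neq s$ and $r\cap s\cap Q\neq\emptyset$. The
classical structures do not apply directly. There may be quadratically many
intersections $r\cap s$, so we cannot store them all, and $Q$ may meet all $n$
rectangles even though the number $k$ of pairs to be reported is zero.

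For axis-aligned segments the problem was studied by Gupta~\cite{g-raq-06} and by
Rahul~\etal~\cite{rdrs-raq-11}. For rectangles, de~Berg, Gudmundsson and
Mehrabi~\cite[Theorem~2]{bgm-15} obtained $O(n\log n)$ storage and
$O((k+1)\log n\log^* n)$ query time; their journal version~\cite{bgm-18} removes
the $\log^* n$ factor. (They also treat boxes in 3-space and objects of small
union complexity, which we do not consider.) The proof in~\cite{bgm-15} uses up
to ten witness segments per rectangle, a structure for 3-dimensional range
reporting, and a nested case analysis on the edges of $r\cap s\cap Q$. Oh and
Ahn~\cite{oa-17} reduced the query time to $O(\log n+k)$. They distinguish five
configurations, maintain pointers into hive graphs, and handle the last
configuration with an augmented segment tree.

We show that the classical structure, used as a black box, is all that is needed.
Suppose each rectangle is first shrunk as far as its intersections allow. Then
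either the two vertical sides or the two horizontal sides of $Q$ meet only
$O(k+1)$ rectangles. We can afford a separate query for each of these, and all
remaining pairs are caught by a single type of witness, without any case
analysis. This gives $O(n\log n/\log\log n)$ storage and $O((k+1)\log n)$ query
time (Theorem~\ref{thm:main}), which implies the theorem of de~Berg~\etal\ in both
versions. Extending each witness to a short list then gives the bounds of Oh and
Ahn (Theorem~\ref{thm:fast}).

Several ingredients are borrowed. The two-step query scheme with seeds and
witnesses is due to de~Berg~\etal~\cite{bgm-15}, and so is the idea of charging to
the output the rectangles that contain a corner of $Q$ or that cross $Q$ in
different directions. Our shrinking step is a relative of two constructions of Oh
and Ahn~\cite{oa-17}, who trim individual sides to ``stretches'' and trim
rectangles at the nodes of a segment tree. Running two searches in lockstep is
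folklore, and cutting lists off at logarithmic length is an instance of Chazelle's
filtering search~\cite{c-fs-86}. Our contribution is the observation that one
global trimming makes a pair of opposite sides of $Q$ cheap, and the reduction
that follows from it.

\section{Axis-aligned rectangles}
All rectangles are closed and axis-aligned. They may degenerate to segments or
points, and we do not assume general position. We write $r=X(r)\times Y(r)$, where
$X(r)=[\lf(r),\rg(r)]$ and $Y(r)=[\bt(r),\tp(r)]$. A pair to be reported is an
\emph{answer}, and its two members are \emph{partners}. If $k_r$ denotes the
number of partners of $r$, then $\sum_r k_r=2k$. In particular, at most $2k$
rectangles have a partner. As in~\cite{bgm-15}, a query has two steps.
\begin{enumerate}
\item Find a set $\seeds\subseteq\objs$ of $O(k+1)$ \emph{seeds} that includes a
      member of every answer.
\item List the partners of each seed $r$ by searching $\objs$ with the
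      rectangle $r\cap Q$.
\end{enumerate}
We rely on just one known result.

\begin{lemma}[Chazelle~\cite{c-fs-86}]\label{lem:blackbox}
Any $n$ rectangles can be stored in $O(n\log n/\log\log n)$ space so that the $t$
rectangles meeting a query rectangle can be listed in $O(\log n+t)$ time.
\end{lemma}
We call this an \emph{intersection structure}. It is the usual combination of
three structures from~\cite{c-fs-86}, each with $O(\log n+t)$ query time. Indeed,
$r$ meets a query rectangle $R$ exactly when the lower left corner of $r$ lies in
$R$ (range reporting, $O(n\log n/\log\log n)$ space), or the lower left corner of
$R$ lies in $r$ (point enclosure, linear space), or the left side of one meets the
bottom side of the other (orthogonal segment intersection, linear
space).\footnote{Equal coordinates do no harm. Replace coordinates by ranks,
breaking ties so that left and bottom sides come first. Translate a query by binary
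search, placing its left and bottom sides just before, and its right and top sides
just after, all coordinates equal to theirs.}

\subsection{The basic structure}\label{sec:basic}

\paragraph{Trimming.}
We replace all $r\in\objs$, simultaneously, by the bounding box $r'$ of
$\bigcup_{s\neq r}(r\cap s)$, and we discard $r$ if this union is empty. Since
$r\cap s\subseteq r'\cap s'\subseteq r\cap s$, no pairwise intersection changes, so
every query has the same answers as before. Moreover, each side of $r'$ contains a
point of some $r\cap s=r'\cap s'$. From now on we may therefore assume:
\begin{equation}\label{eq:trim}
\text{every side of every rectangle of $\objs$ meets another rectangle of $\objs$.}
\tag{$*$}
\end{equation}

\paragraph{Finding the seeds.}
Among the other rectangles that meet the top side of $r$, let $s$ be one whose
bottom is lowest. We call $w(r):=r\cap s$ the \emph{top witness} of~$r$. The
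\emph{right witness} is defined in the same way with the coordinate axes exchanged.
Our data structure consists of three intersection structures: $\ds$ on the set
$\objs$, one on the top witnesses, and one on the right witnesses.

Let $A$ be the set of rectangles of $\objs$ that meet a vertical side of $Q$, and
let $B$ be the set of those that meet a horizontal side. Step~1 is carried out as
follows.
\begin{enumerate}
\item[1(i)] Compute the smaller of $A$ and $B$, and make its members seeds.
\item[1(ii)] If that set is $A$, add every rectangle whose top witness meets $Q$.
      If it is $B$, use the right witnesses instead.
\end{enumerate}

\begin{lemma}\label{lem:correct}
Every answer contains a seed.
\end{lemma}
\begin{myproof}
By symmetry, assume that Step~1(i) chose $A$. Let $\{r,s\}$ be an answer with
$\tp(r)\leq\tp(s)$, and suppose $r\notin A$. As $r$ meets $Q$ but neither of its
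vertical sides, we have $X(w(r))\subseteq X(r)\subseteq X(Q)$. The rectangle $s$
meets the top side of $r$, so it was a candidate in the definition of $w(r)$. Hence
$Y(w(r))$ contains $Y(r\cap s)$, which meets $Y(Q)$. Thus $w(r)$ meets $Q$, and $r$
becomes a seed in Step~1(ii).
\end{myproof}

To count the seeds we use four subsets of $\objs$, which may overlap:
\begin{itemize}
\item $S$, the rectangles that have an entire side in $Q$;
\item $C$, the rectangles that contain a corner of $Q$;
\item $V$, the rectangles $r$ that cross $Q$ vertically, meaning that
      $X(r)\subseteq\interior X(Q)$ and $Y(Q)\subseteq\interior Y(r)$;
\item $H$, the rectangles that cross $Q$ horizontally, defined symmetrically.
\end{itemize}

\begin{lemma}\label{lem:count}
Every rectangle of $\objs$ that meets $Q$ lies in $S\cup C\cup V\cup H$, and
\[
|S|\leq 2k,\qquad |C|\leq 4\bigl(1+\sqrt{2k}\bigr),\qquad |V|\cdot|H|\leq k.
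\]
Consequently, $\min(|A|,|B|)=O(k+1)$.
\end{lemma}
\begin{myproof}
If $r$ meets $Q$ and contains none of its corners, then
$X(r)\subseteq\interior X(Q)$ or $Y(r)\subseteq\interior Y(Q)$, say the former. Then
$r\in S$ if an endpoint of $Y(r)$ lies in $Y(Q)$, and $r\in V$ if not.

By~\eqref{eq:trim}, every member of $S$ has a partner. If $m$ rectangles contain the
same corner of $Q$, then any two of them are partners, so $\binom{m}{2}\leq k$.
Finally, $V$ and $H$ are disjoint, and any $v\in V$ and $h\in H$ are partners because
both contain $X(v)\times Y(h)\subseteq Q$. This proves the three inequalities. The
last claim follows since $A\subseteq S\cup C\cup H$ and $B\subseteq S\cup C\cup V$,
while $\min(|V|,|H|)\leq\sqrt{k}$.
\end{myproof}

The two lemmas combine to give our main result.

\begin{theorem}\label{thm:main}
Any set of $n$ axis-aligned rectangles in the plane can be stored in
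$O(n\log n/\log\log n)$ space so that, given an axis-aligned rectangle $Q$, the $k$
pairs of rectangles that intersect inside $Q$ can be listed in $O((k+1)\log n)$ time.
\end{theorem}
\begin{myproof}
We store three intersection structures on at most $n$ rectangles each, which gives
the space bound.

Two queries in $\ds$ compute $A$ in $O(\log n+|A|)$ time, and likewise for $B$. For
Step~1(i) we run the two computations in lockstep until one of them ends, say with a
set of size $m$. This takes $O(\log n+\min(|A|,|B|))$ time, and $m$ obeys the same
bound. We then grant the other computation the $O(\log n+m)$ time that suffices for an
output of size at most~$m$. If it does not finish, its set is the larger one and we
abandon it; otherwise we compare the two sets. By Lemma~\ref{lem:count}, we obtain
$O(k+1)$ seeds in $O(\log n+k)$ time.

A rectangle whose witness meets $Q$ has a partner, so Step~1(ii) adds at most $2k$
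seeds in $O(\log n+k)$ time. By Lemma~\ref{lem:correct}, Step~2 finds all answers,
and it takes $\sum_{r\in\seeds}O(\log n+k_r)=O((k+1)\log n)$ time. To report each
answer only once, we mark a seed when it has been processed and skip marked rectangles
for the rest of the query.
\end{myproof}

\subsection{Constant time per answer}\label{sec:fast}
The proof of the theorem of de~Berg~\etal\ is now complete. To reach the query time
of Oh and Ahn we must avoid spending $O(\log n)$ time on every seed. We keep
assumption~\eqref{eq:trim} and the structure $\ds$, and we replace the witnesses by
lists.

The \emph{top list} of $r$ consists of the non-empty intersections $r\cap s$ with
$s\neq r$, each labelled with its pair. It is sorted by decreasing top, and entries
with equal top are sorted by increasing bottom. Rotating the plane by multiples of
$90^\circ$ defines three more lists for~$r$. We store only the first
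$L:=\lceil\log n\rceil$ entries of each list, and we build an intersection structure on
the first entries of all lists.

A query starts by finding the lists whose first entry meets $Q$. We \emph{scan} each of
them: we report the pairs of its entries in order, until an entry misses $Q$ or the
stored entries run out. If the scan of a list of $r$ reports $L$ pairs, we go on to
report all partners of $r$ by querying $\ds$ with $r\cap Q$.

\begin{lemma}\label{lem:scan}
This procedure takes $O(\log n+k)$ time. It finds every answer that has a member in
$S$, or both members in $V$, or both members in $H$.
\end{lemma}
\begin{myproof}
A list of $r$ is scanned only if $k_r\geq 1$, and it triggers a query in $\ds$ only if
$k_r\geq L$. Hence it costs $O(k_r)$ time, and the time bound follows.

Let $\{r,s\}$ be an answer of one of the stated kinds. After a rotation and a suitable
naming, $X(r)\subseteq X(Q)$, and either $\tp(r)\leq\tp(Q)$ (the top side of $r$ lies in
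$Q$) or $\tp(r)\leq\tp(s)$ (both rectangles cross $Q$ vertically). It suffices to show
that every entry $w$ preceding $r\cap s$ in the full top list of $r$ meets $Q$, since
then the scan reaches $r\cap s$ or triggers the query in~$\ds$.

We have $X(w)\subseteq X(Q)$ and $\tp(w)\geq\tp(r\cap s)\geq\bt(Q)$, so we only need
$\bt(w)\leq\tp(Q)$. If $\tp(r)\leq\tp(Q)$, this holds because $w\subseteq r$. If
$\tp(r)\leq\tp(s)$, then $r\cap s$ and $w$ both have top $\tp(r)$, and the sorting rule
gives $\bt(w)\leq\bt(r\cap s)\leq\tp(Q)$.
\end{myproof}

All other answers can be found with a constant number of queries in $\ds$, as we show
next.

\begin{theorem}\label{thm:fast}
Any set of $n$ axis-aligned rectangles in the plane can be stored in $O(n\log n)$ space
so that, given an axis-aligned rectangle $Q$, the $k$ pairs of rectangles that intersect
inside $Q$ can be listed in $O(\log n+k)$ time.
\end{theorem}
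\begin{myproof}
We store two intersection structures and at most $4nL$ list entries. By
Lemmas~\ref{lem:count} and~\ref{lem:scan}, it remains to find the answers in $C\times C$,
$V\times H$, $C\times V$ and $C\times H$. As before, we compute the smaller of $A$ and
$B$ in $O(\log n+k)$ time. By symmetry let it be $A$. Since $C\cup H\subseteq A$, we now
know $C$ and $H$.

We test all pairs in $C$, of which there are $O(k+1)$ by Lemma~\ref{lem:count}. If
$H\neq\emptyset$, then $|V|\leq k$ and so $|B|=O(k+1)$. In that case we compute $B$ as
well, extract $V$ from it, and report all of $V\times H$.

For $C\times V$, let $c_1,\ldots,c_m$ be the rectangles, if any, that contain a left
corner of $Q$, sorted by decreasing $\rg(c_i)$. Sorting takes $O(m^2)=O(k+1)$ time. A
rectangle $v\in V$ is a partner of $c_i$ exactly when $\lf(v)\leq\rg(c_i)$. Hence the
sets $V_i$ of partners of $c_i$ in $V$ satisfy $V_1\supseteq\cdots\supseteq V_m$. We get
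$V_1$ from one query in $\ds$ with $c_1\cap Q$, which returns at most $k+1$ rectangles,
and we get each $V_{i+1}$ by going through $V_i$. Since $\sum_i|V_i|\leq k$, this takes
$O(\log n+k)$ time. We do the same for the right corners of $Q$ and, with $H$ in place of
$V$, for the bottom corners and for the top corners.

An answer may have been found more than once. To remove repetitions in linear time, we
put each pair in a bucket attached to its member of smaller index. We then go through
each non-empty bucket, marking the other members as they appear and clearing the marks
afterwards.
\end{myproof}

\section{Concluding remarks}
We reduced the reporting of pairwise intersections inside a query rectangle to ordinary
intersection searching. Like the theorem of de~Berg~\etal, our statements concern storage
and query time. The trimmed rectangles, witnesses and lists can be computed in polynomial
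time by inspecting all pairs, and we have not tried to optimize the preprocessing.

Our argument does not achieve the storage of Theorem~\ref{thm:main} and the query time of
Theorem~\ref{thm:fast} simultaneously, a combination that would be optimal on a pointer
machine (see~\cite{oa-17}). The only obstacle is the space taken by the lists. Is there an
equally simple way to represent them in $O(n\log n/\log\log n)$ space?

\end{document}
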